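# Spin recoil in the optical absorption of strongly correlated half-filled Mott-Hubbard chains

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the optical absorption of the half-filled extended Hubbard chain at strong coupling without the "no-recoil approximation" for the spins. For any ergodic spin state of period two we prove that coherent momentum transfer occurs only at $q=0$ and $q=\pi$, and that the two amplitudes are linearly dependent. For the uniform Heisenberg ground state the $q=0$ amplitude vanishes. The $\delta$-peak at $\omega=U$ and the exciton line at $\omega=U-V$, which have been part of the strong-coupling theory since 1996, therefore do not exist in the uniform chain.

We then use vertex operators to obtain the two-spinon recoil continuum in closed form for all $J_z\geq J_\perp$. It produces a logarithmic peak at $\omega=U$ and, for $V>0$, an exciton band with an inverse square-root edge at $\omega=U-V$. For the Heisenberg chain the resulting spectrum has no free parameter and exhausts about 99.9% of the sum rule.

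PACS: 71.10.Fd, 71.35.-y, 75.10.Jm

## I. Introduction

At strong coupling a photon converts two neighboring electrons of a half-filled Hubbard chain into a hole and a double occupancy. The motion of this pair is a solvable two-body problem. The difficulty lies with the spins: a singlet is cut out of the spin chain, which can take up any momentum in the process.

Gebhard, Bott, Scheidler, Thomas, and Koch (1997b), cited as GBSTK below, allowed only the momentum transfers $0$ and $\pi$, with weights $Z_0$ and $Z_\pi$. They evaluated these weights for the Néel and dimer states and argued that both are generically nonzero. The spectrum of the undistorted chain then consists of a semielliptic band and a $\delta$-peak at $\omega=U$. A nearest-neighbor repulsion $V$ turns this peak into an exciton line at $U-V$.

Later work kept this form. Density-matrix renormalization group spectra show a small peak at $\omega=U$ (Jeckelmann, Gebhard, and Essler 2000). They were fitted with $Z_\pi=2.65$ and $Z_0=0.05\pm0.03$ (Essler, Gebhard, and Jeckelmann 2001; their labels $0$ and $\pi$ are interchanged). Talstra, Strong, and Anderson (1995) estimated the elastic amplitude numerically as $0.820$. It accounts for about 97% of the weight, and calculations of the charge response have retained only this part (Stephan and Penc 1996); (Ohmura *et al.* 2019). To our knowledge the remaining part, which is responsible for the central peak, has not been calculated.

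We obtain two results.

1. The coherent part of the recoil obeys an exact selection rule (Theorem 1). It gives $Z_0=0$ for the undistorted Heisenberg chain and fixes one relation between the weights of a dimerized chain.
2. The two-spinon part of the recoil has a closed form, equations (21) and (26). It determines the line shapes that replace the two $\delta$-peaks.

The first result is a mathematical theorem. The second is exact within the vertex-operator solution of the spin chain (Jimbo and Miwa 1995), whose standard properties we list and do not reprove.

Sections II and III define the model and reduce the absorption to a recoil distribution. Section IV proves the selection rule and section V calculates the distribution. The spectra follow in section VI. The appendix tests the results against sum rules.

## II. Model Hamiltonians

### A. Charge degrees of freedom

For $U\gg W,V$, with $W=4t$, the charges follow the model of Harris and Lange (1967),

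$$
H_{\rm HL}=-t\sum_{l,\sigma}\bigl(1+(-1)^l\delta\bigr)\,\mathcal P\bigl(c^\dagger_{l\sigma}c_{l+1\sigma}+{\rm h.c.}\bigr)
+U\sum_l n_{l\uparrow}n_{l\downarrow}+V\sum_l(n_l-1)(n_{l+1}-1).
\tag{1}
$$

Here $\mathcal P$ keeps only the hops that conserve the number of double occupancies. The lattice spacing is unity, and $\eta$ denotes the relative change of the bond lengths in a distorted chain.

### B. Spin degrees of freedom

The initial spin state is a ground state of

$$
H_{\rm Heis}=\sum_l\bigl(1+(-1)^l\delta_S\bigr)\Bigl[J_\perp\bigl(S^x_lS^x_{l+1}+S^y_lS^y_{l+1}\bigr)+J_zS^z_lS^z_{l+1}\Bigr]
\tag{2}
$$

with $J_\perp,J_z>0$. As in GBSTK, the exchange selects this state but is neglected in the excitation energies. The Hubbard model has $J_z=J_\perp$. Angular brackets denote expectation values in the infinite chain.

## III. Optical absorption and recoil distribution

### A. Removal of a singlet

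Let

$$
b_l=\tfrac1{\sqrt2}\bigl(\langle\uparrow\downarrow|-\langle\downarrow\uparrow|\bigr)_{l,l+1}
$$

remove a singlet from sites $l$ and $l+1$. The labels of all sites to its right decrease by two. We have $b_lb_l^\dagger=1$ and $b_l^\dagger b_l=\frac14-\mathbf S_l\cdot\mathbf S_{l+1}$. Any product with equally many factors $b$ and $b^\dagger$ is a local spin operator.

Acting on a spin state $\psi$, the interband current gives

$$
\jmath_+\psi=-i\sqrt2\,te\sum_l s_l\,\bigl(|h_ld_{l+1}\rangle-|d_lh_{l+1}\rangle\bigr)\otimes b_l\psi ,
\tag{3}
$$

where $s_l=1+\delta\eta+(-1)^l(\delta+\eta)$, and $h$ and $d$ denote the hole and the double occupancy. The Hamiltonian (1) does not act on the factor $b_l\psi$.

For a uniform spin state, $C(r)=\langle b_r^\dagger b_0\rangle$ is a positive-definite function. It defines a positive measure, the *recoil distribution* $\mu$:

$$
C(r)=\int e^{iqr}\,d\mu(q).
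\tag{4}
$$

For the Heisenberg chain the total weight is $C(0)=\ln2$.

### B. Optical conductivity

Let $\delta=\eta=0$. The hole hops with amplitude $-t$ and the double occupancy with amplitude $+t$, and they cannot pass each other. At total momentum $q$ their distance therefore moves on the half line $1,2,\dots$ with hopping amplitude

$$
t_q=(W/2)\,|\sin(q/2)|
$$

and potential $-V$ on the first site. With $\nu=\omega-U$, the Green function on that site is $[\nu+V-\frac12(\nu-\sqrt{\nu^2-4t_q^2}\,)]^{-1}$. Its normalized spectral function is (Stephan and Penc 1996)

$$
\rho_q(\nu)=\frac1{2\pi}\,\frac{\sqrt{(4t_q^2-\nu^2)_+}}{t_q^2+V^2+V\nu}
+\Bigl(1-\frac{t_q^2}{V^2}\Bigr)_{\!+}\delta\Bigl(\nu+V+\frac{t_q^2}{V}\Bigr),
\tag{5}
$$

where $(y)_+=\max(y,0)$. For $V=0$ this is a semiellipse, which becomes $\delta(\nu)$ at $q=0$.

By (3), the current correlation function per site is $4t^2e^2\sum_rC(r)$ times the amplitude for the adjacent pair to move by $r$ sites. Let $\mathcal N_\perp$ be the number of chains per unit area. The reduced conductivity $\sigma_{\rm red}=\omega\,{\rm Re}\,\sigma/(\mathcal N_\perp e^2W)$ is then

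$$
\sigma_{\rm red}(\omega)=\frac{\pi W}{4}\int d\mu(q)\,\rho_q(\omega-U).
\tag{6}
$$

This factorization is known (Gebhard *et al.* 1997a). The no-recoil approximation replaces $\mu$ by two point masses, $Z_0/4$ at $q=0$ and $Z_\pi/4$ at $q=\pi$.

## IV. No-recoil theorem

### A. Coherent amplitudes

Let the spin state be invariant under translations by two sites. For an operator $X$ that changes the length of the chain by a fixed amount, put $\|X\|_0=\langle X^\dagger X\rangle^{1/2}$. For even $m$ and $n$ define the window averages

$$
\beta_q(m)=\frac1n\sum_{l=m}^{m+n-1}e^{iql}\,b_l .
$$

Their operator norm is at most one.

The $b_l$ span a Hilbert space with scalar product $(X,X')=\langle X^\dagger X'\rangle$, on which the shift by two sites is unitary. By the mean ergodic theorem, $\beta_q(m)$ converges in this space as $n\to\infty$, uniformly in $m$. We call the limit $v_q$. The same argument applies to the adjoints. Hence there is a sequence $\epsilon_n\to0$ such that

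$$
\|\beta_q(m)-\beta_q(m')\|_0\le\epsilon_n,\qquad
\|\beta_q^\dagger(m)-\beta_q^\dagger(m')\|_0\le\epsilon_n
\tag{7}
$$

for all even $m,m'$. In a uniform state, $\|v_q\|_0^2=\mu(\{q\})$.

The factor $s_l$ in (3) mixes the two amplitudes into

$$
u_0=(1+\delta\eta)v_0+(\delta+\eta)v_\pi,\qquad u_\pi=(1+\delta\eta)v_\pi+(\delta+\eta)v_0 .
$$

The three coherent weights of GBSTK are

$$
Z_0=4\|u_0\|_0^2,\qquad Z_\pi=4\|u_\pi\|_0^2,\qquad Z_M=8\,{\rm Re}\,(u_0,u_\pi).
\tag{8}
$$

### B. Néel and dimer states

In the Néel state, $b_l$ returns the shorter Néel state with amplitude $(-1)^l/\sqrt2$. Thus $v_0=0$ and $\|v_\pi\|_0^2=1/2$.

In the dimer state, $b_l$ returns the shorter dimer state with amplitude $1$ or $-1/2$, depending on the bond. Thus $v_\pi=3v_0$ and $\|v_0\|_0=1/4$.

Equation (8) reproduces the weights of GBSTK in both cases, and in both cases $v_0$ and $v_\pi$ are linearly dependent. This property is general.

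### C. General case

Let $\mathcal T_j$ translate by $j$ sites. We call the state *ergodic* if, for all local $A$ and $B$, the average of $\langle A\,\mathcal T_j(B)\rangle$ over even $j$ equals $\langle A\rangle\langle B\rangle$. Every clustering state is ergodic.

**Theorem 1.** *For an ergodic spin state of period two:*

*(i) $v_q=0$ unless $q=0$ or $q=\pi$.*

*(ii) $v_0$ and $v_\pi$ are linearly dependent.*

*(iii) Suppose the state is also invariant under translation by one site, possibly combined with a global spin rotation, and that $(-1)^rC(r)\ge0$. Then $v_0=0$.*

*Proof.* Removals at different places commute up to a relabeling: $b_mb_l=b_{l-2}b_m$ for $l\geq m+2$. Similar relations, with a shift of $\pm2$, hold when insertions are involved. Write $m\ll m'$ when the two windows are well separated. Then

$$
\beta_q(m)\beta_q(m')=e^{2iq}\,\beta_q(m'-2)\beta_q(m),\qquad m\ll m'.
\tag{9}
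$$

By (7), moving the window of the rightmost factor of a product changes the product by at most $\epsilon_n$ in the norm $\|\cdot\|_0$. We denote such a step by $\approx$.

(i) Drop the index $q$ and take $m_1\ll m_2\ll m_3$. Alternating (7) and (9) gives

$$
\begin{aligned}
\beta(m_2)\beta(m_1)&\approx\beta(m_2)\beta(m_3)=e^{2iq}\beta(m_3-2)\beta(m_2)\\
&\approx e^{2iq}\beta(m_3-2)\beta(m_1)=\beta(m_1)\beta(m_3)\\
&\approx\beta(m_1)\beta(m_2+2)=e^{2iq}\beta(m_2)\beta(m_1).
\end{aligned}
$$

Therefore $|1-e^{2iq}|\,\|\beta(m_2)\beta(m_1)\|_0\le3\epsilon_n$.

The operator $N(m)=\beta^\dagger(m)\beta(m)$ is local, and

$$
\|\beta(m_2)\beta(m_1)\|_0^2=\langle N(m_1)N(m_2+2)\rangle .
$$

Averaging over $m_2$ and using ergodicity gives $|1-e^{2iq}|\,\langle N(0)\rangle\le3\epsilon_n$. Since $\langle N(0)\rangle\to\|v_q\|_0^2$ as $n\to\infty$, statement (i) follows.

(ii) For $q=0,\pi$ the phase in (9) is unity. Factors $\beta_0,\beta_\pi,\beta_0^\dagger,\beta_\pi^\dagger$ with well-separated windows then commute, apart from shifts of the windows by two sites. Any factor in a product can be commuted to the right end, moved to another free window by (7), and commuted back. Up to a fixed multiple of $\epsilon_n$, the expectation value of a product of four such factors thus depends neither on their order nor on their windows.

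Apply this to the local operators $M_{qq'}=\beta_q^\dagger(0)\beta_{q'}(2n)$. Uniformly for large even $j$,

$$
\langle M_{00}\,\mathcal T_j(M_{\pi\pi})\rangle=\langle M_{0\pi}\,\mathcal T_j(M_{\pi0})\rangle+O(\epsilon_n).
$$

Average over $j$ and let $n\to\infty$. Since $\langle M_{qq'}\rangle\to(v_q,v_{q'})$, we obtain

$$
\|v_0\|_0^2\,\|v_\pi\|_0^2=|(v_0,v_\pi)|^2 .
$$

This is the case of equality in the Cauchy-Schwarz inequality.

(iii) The operators $b_r^\dagger b_l$ are invariant under spin rotations, so the shift by one site is now unitary. The vectors $v_0$ and $v_\pi$ belong to its eigenvalues $+1$ and $-1$ and are orthogonal. By (ii), one of them vanishes.

Their squared norms are the averages over $r$ of $C(r)$ and of $(-1)^rC(r)=|C(r)|$, respectively. Hence $\|v_0\|_0\le\|v_\pi\|_0$, and $v_0=0$. $\square$

### D. Application to the Heisenberg chain

For $\delta_S=0$ and $0\le J_z\le J_\perp$, the finite-volume ground states converge to a translation-invariant, clustering state (Ryan 2026, Theorem 1.1, where the spins on one sublattice are rotated).

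In the sign convention of Marshall (1955), the finite-volume ground states have non-negative amplitudes. In the same convention $b_l$ is $(-1)^l$ times a non-negative matrix, because a shift by two sites preserves the sublattices. Thus $(-1)^rC(r)\ge0$, and all parts of the theorem apply. **In the undistorted chain $Z_0=0$, and $\mu$ has no point mass other than the one at $q=\pi$.**

For $J_z=J_\perp$ and $\delta_S\neq0$, the limiting ground states are ergodic under even translations (Aizenman and Nachtergaele 1994, Theorem 4.2 and Remark 4.3). Part (i) then proves the assumption of GBSTK about the coherent momenta. Since all scalar products are real, part (ii) gives

$$
Z_M^2=4Z_0Z_\pi .
\tag{10}
$$

The general ansatz of GBSTK takes the coherent amplitudes to be combinations of $b_0\psi$ and $b_1\psi$. These vectors also contain inelastic components and are generally independent. This is the origin of the nonzero $Z_0$ in that ansatz.

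## V. Recoil distribution of the uniform chain

### A. Vertex operators

Let $\delta_S=0$ and $J_z/J_\perp=(x+x^{-1})/2$ with $0<x<1$. We use the products

$$
(z;p)=\prod_{n\ge0}(1-zp^n),\qquad \{z\}=\prod_{m,n\ge0}(1-zx^{4m+4n}),
$$

$$
\Theta(z)=(z;x^4)(x^4/z;x^4)(x^4;x^4),\qquad
\vartheta(z)=(z;x^2)(x^2/z;x^2)(x^2;x^2).
$$

They obey

$$
\{z\}=(z;x^4)\{x^4z\},\qquad \Theta(x^4z)=-\Theta(z)/z,\qquad \vartheta(x^2z)=-\vartheta(z)/z .
$$

We rotate every second spin by $\pi$ about the $z$-axis and use the following properties of the vertex-operator solution (Davies *et al.* 1993); (Jimbo and Miwa 1995, whose $q$ is $-x$). The singularities in (c) are also analyzed by Pakuliak (1994) and by Miwa and Weston (1997).

**(a) States.** A half chain has two spaces of states, $i=0,1$, graded by an operator $D$. A ground state of the full chain is represented by $x^D/\sqrt\chi$, where $\chi={\rm tr}\,x^{2D}$.

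Let $\gamma=(x^2;x^4)/(x^4;x^4)$. The operator $\sqrt\gamma\,\Phi_\epsilon(1)$ removes the first spin of the half chain in the state $\epsilon$. Its adjoint is $\sqrt\gamma\,\Phi_{-\epsilon}(1/x)$, and $\gamma\sum_\epsilon\Phi_{-\epsilon}(1/x)\Phi_\epsilon(1)=1$.

For $|\xi|=1$, the operator $\Psi^*_\sigma(\xi)/\sqrt\gamma$ creates a spinon with spin $\sigma$ and momentum $p$ given by

$$
e^{-ip}=\tau(\xi)=\frac1\xi\,\frac{\Theta(-x\xi^2)}{\Theta(-x/\xi^2)} .
$$

The $n$-spinon states form a complete set, with measure $\frac1{n!}\prod_jd\xi_j/(2\pi i\xi_j)$.

**(b) Algebra.** Both kinds of operators interchange $i=0$ and $i=1$. They satisfy $z^{-D}\Phi(\zeta)z^D=\Phi(\zeta/z)$, and likewise for $\Psi^*$. Also $\Psi^*_\sigma(-\xi)=\pm\sigma\,\Psi^*_\sigma(\xi)$, with a sign that alternates with $i$. Traces are unchanged when $i\to1-i$ and all spins are reversed. The exchange relations we need are

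$$
\begin{aligned}
\sum_\epsilon\Phi_\epsilon(\zeta_2)\Phi_{-\epsilon}(\zeta_1)&=S(\zeta_1/\zeta_2)\sum_\epsilon\Phi_\epsilon(\zeta_1)\Phi_{-\epsilon}(\zeta_2),\\
\sum_\sigma\Psi^*_\sigma(\xi_1)\Psi^*_{-\sigma}(\xi_2)&=-S(\xi_1/\xi_2)\sum_\sigma\Psi^*_\sigma(\xi_2)\Psi^*_{-\sigma}(\xi_1),\\
\Phi_\epsilon(\zeta)\Psi^*_\sigma(\xi)&=\tau(\zeta/\xi)\,\Psi^*_\sigma(\xi)\Phi_\epsilon(\zeta),
\end{aligned}
\tag{11}
$$

where

$$
S(\zeta)=\frac1{\kappa(\zeta)}\,\frac{\zeta-x}{1-x\zeta},\qquad
\kappa(\zeta)=\zeta\,\frac{(x^4\zeta^2;x^4)(x^2/\zeta^2;x^4)}{(x^4/\zeta^2;x^4)(x^2\zeta^2;x^4)} .
$$

**(c) Singularities.** Traces with $x^{2D}$ are meromorphic. Their singularities are those of the products of pairs of factors, including the pairs formed by carrying a factor around the trace.

Let $z$ be the squared argument of the right factor divided by that of the left factor. The products $\Phi\Psi^*$ and $\Psi^*\Phi$ are regular for $|z|<1/x$. The products $\Phi\Phi$ and $\Psi^*\Psi^*$ are regular for $|z|<1/x^2$, except that

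$$
\Psi^*_\sigma(\xi_2)\Psi^*_{-\sigma}(\xi_1)=\frac{\gamma}{1-\xi_1^2/(x^2\xi_2^2)}+\text{regular terms}
\tag{12}
$$

near $\xi_1=x\xi_2$. By (b), there is also a pole at $\xi_1=-x\xi_2$, with opposite residues for $\sigma=\pm$.

In the rotated frame $b_l=(-1)^lB_l$, where $B_l$ removes the symmetric combination of $\uparrow\downarrow$ and $\downarrow\uparrow$. By (a), at the end of the half chain it is

$$
B=\frac\gamma{\sqrt2}\sum_\epsilon\Phi_\epsilon(1)\Phi_{-\epsilon}(1),\qquad
B^\dagger=\frac\gamma{\sqrt2}\sum_\epsilon\Phi_\epsilon(1/x)\Phi_{-\epsilon}(1/x).
$$

A local observable contains one removal and one insertion, whereas $B$ contains two removals. We need the amplitudes

$$
a=\frac1\chi\,{\rm tr}\bigl(x^{2D}B\bigr),\qquad
f(\xi_2,\xi_1)=\frac1{\gamma\chi}\sum_\sigma{\rm tr}\bigl(x^{2D}B^\dagger\,\Psi^*_\sigma(\xi_2)\Psi^*_{-\sigma}(\xi_1)\bigr).
$$

The sum in $f$ selects the symmetric combination of the two spinon spins. By (b), the antisymmetric combination is $\pm f(\xi_2,-\xi_1)$. Under a translation combined with a spin flip, the two combinations have eigenvalues $\pm\tau(\xi_1)\tau(\xi_2)$. Since $\tau$ is odd, they contribute equally to $C(r)$. Inserting the complete set of states gives

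$$
(-1)^rC(r)=a^2+\frac12\oint\!\!\oint\frac{d\xi_1}{2\pi i\xi_1}\frac{d\xi_2}{2\pi i\xi_2}\,|f|^2\,[\tau(\xi_1)\tau(\xi_2)]^r+\cdots .
\tag{13}
$$

The omitted terms contain four or more spinons and add a positive measure to $\mu$. The two-spinon term has recoil momentum $q=\pi+p_1+p_2$.

### B. Elastic amplitude

The amplitude $a$ normalizes $f$. It follows from the two-point trace

$$
h(\zeta)=\sum_\epsilon{\rm tr}\bigl(x^{2D}\Phi_\epsilon(\zeta)\Phi_{-\epsilon}(1)\bigr),
$$

whose difference equation was solved by Jimbo, Miwa, and Nakayashiki (1993). We recall the argument.

Properties (a) and (b) give

$$
h(1/\zeta)=S(\zeta)h(\zeta),\qquad h\bigl(1/(x^2\zeta)\bigr)=h(\zeta),\qquad h(1/x)=\chi/\gamma .
$$

The first two equations are solved by

$$
h(\zeta)\propto\frac{\{x^2/\zeta^2\}\{x^6\zeta^2\}}{\{x^4/\zeta^2\}\{x^8\zeta^2\}\,(x/\zeta;x^2)(x^3\zeta;x^2)} .
$$

This solution has no zero in the annulus $1\le|\zeta|\le x^{-2}$. The ratio of any other regular solution to it is holomorphic and invariant under $\zeta\to x^2\zeta$, hence constant. Therefore $a=h(1)/[\sqrt2\,h(1/x)]$, that is,

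$$
\ln(\sqrt2\,a)=\sum_{n\ge1}\frac1n\left[\frac{x^n(1-x^n)}{1+x^n}-\frac{x^{2n}(1-x^{2n})}{(1+x^{2n})^2}\right].
\tag{14}
$$

### C. Two-spinon amplitude

Write $\xi=\xi_1/\xi_2$ and $y_j=-\xi_j^2$. The function $f$ obeys three equations:

$$
f(\xi_1,\xi_2)=-S(\xi)\,f(\xi_2,\xi_1),
\tag{15}
$$

$$
f(\xi_2,\xi_1)=\tau(\xi_1)^{-2}f(\xi_1/x^2,\xi_2),
\tag{16}
$$

$$
\lim_{\xi\to x}\,(1-\xi/x)\,f(\xi_2,\xi_1)=a\bigl[1-\tau(\xi_1)^{-2}\bigr].
\tag{17}
$$

Equation (15) is the second relation in (11).

For (16), carry $\Psi^*(\xi_1)$ around the trace and through the two factors $\Phi(1/x)$. This produces $\tau(x/\xi_1)^{-2}$, which equals $\tau(\xi_1)^{-2}$. Physically, this is the phase that a spinon acquires because half of the chain has been displaced by two sites.

In (17), the first term comes from (12). The second comes from the same pole on the right-hand side of (16).

By (c), $f$ has no other singularity in the domain $x^3<|y_j|<x^{-3}$, $x^3<|\xi|<x^{-1}$. In particular, the poles at $\xi=-x$ cancel in the sum over $\sigma$.

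To solve these equations, introduce

$$
Y(y)=\frac{\{x^5y\}\{x^5/y\}}{\{x^3y\}\{x^3/y\}},\qquad
G(z)=\frac{\{z\}\{x^4/z\}}{\{x^2z\}\{x^6/z\}} .
$$

From $\{z\}=(z;x^4)\{x^4z\}$ one finds

$$
G(x^4/z)=G(z),\qquad
\frac{G(\xi^{-2})}{G(\xi^2)}=-\frac1{\xi\,\kappa(\xi)},\qquad
Y(y)\,Y(y/x^2)=\frac{(x^4;x^4)}{\Theta(xy)} .
\tag{18}
$$

Applied twice, the last identity gives $Y(y_1/x^4)^2/Y(y_1)^2=x^2\tau(\xi_1)^2/\xi_1^2$. Now set

$$
f=Y(y_1)^2\,Y(y_2)^2\,\frac{G(\xi^2)}{1-\xi/x}\,H(\xi_2,\xi_1).
$$

Equation (15) states that $H$ is symmetric. Equation (16) then becomes

$$
H(\xi_2,\xi_1/x^2)=-\frac{\xi_1\xi_2}{x}\,H(\xi_2,\xi_1).
\tag{19}
$$

Fix $|\xi_2|=1/x$ and consider the annulus $x\le|\xi_1|\le1/x$, which is a fundamental domain for (19). In it, $Y$ has neither zeros nor poles, and $G(\xi^2)$ has simple zeros at $\xi=\pm1$ and $\xi=\pm x^2$.

The function $f$ vanishes at these points too. At $\xi=\pm1$ this follows from (15), since $S(\pm1)=1$ and $f$ is even under a simultaneous sign change of its arguments. At $\xi=\pm x^2$ it then follows from (16). Hence $H$ is holomorphic in the annulus and, by (19), for all $\xi_1\ne0$.

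Equation (19) is a first-order recursion for the Laurent coefficients of $H$ in $\xi_1$. Its only solution is $H=c\,\vartheta(x\xi_1\xi_2)$, and the symmetry of $H$ makes $c$ independent of $\xi_2$.

One constant is left to satisfy (17), which is an identity between functions of $\xi_1$. With (18) it reads

$$
c\,(x^4;x^4)^2\,G(x^2)\,\vartheta(-y_1)=a\bigl[\Theta(xy_1)^2+y_1\Theta(x/y_1)^2\bigr].
$$

This can be satisfied because

$$
\Theta(xy)^2+y\,\Theta(x/y)^2=\vartheta(x)\,\vartheta(-y).
\tag{20}
$$

To verify (20), write the right-hand side as $\sum_{m,n}(-1)^ny^mx^{m^2-m+n^2}$. The terms with $m+n$ even give the first square, and those with $m+n$ odd give the second term.

The two-spinon amplitude is therefore

$$
\boxed{\;f(\xi_2,\xi_1)=a\,\frac{\vartheta(x)\,\vartheta(x\xi_1\xi_2)}{(x^4;x^4)^2}\;
\frac{Y(-\xi_1^2)^2\,Y(-\xi_2^2)^2}{1-\xi_1/(x\xi_2)}\;\frac{G(\xi_1^2/\xi_2^2)}{G(x^2)}\;}
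\tag{21}
$$

On the unit circles it vanishes only at $\xi_1=\pm\xi_2$. The two-spinon continuum thus has positive density at every recoil momentum, including $q=0$, for all $0<x<1$.

### D. Isotropic limit

Put $x=e^{-\varepsilon}$ and let $\varepsilon\to0$. As usual in this method, we obtain the Heisenberg correlations as the limit of the anisotropic ones. The sum (14) becomes $\ln(\pi/2)-M/2$, where

$$
M=\int_0^\infty\frac{ds}{s}\,\frac{1-e^{-s}}{2\cosh^2(s/2)}=0.60928 .
$$

Hence

$$
a^2=\frac{\pi^2}8\,e^{-M}=0.67082 .
\tag{22}
$$

The value $a=0.8190$ agrees with the extrapolation $0.820$ of Talstra *et al.* (1995).

In (21) we set $\xi_j=i\,e^{i\varepsilon\theta_j/\pi}$ and $\theta=\theta_1-\theta_2$. The region $\xi_j\to-\xi_j$ gives an equal contribution. The spinon momenta become $p_j=\pi/2+k_j$ with $\tan k_j=\sinh\theta_j$, so that $q=k_1+k_2$.

We have $\vartheta(x\xi_1\xi_2)/\vartheta(-x)\to1$ and $|1-\xi/x|^2\simeq(\varepsilon/\pi)^2(\theta^2+\pi^2)$. For the other factors we use $\ln\{z\}=-\sum_nz^n/[n(1-x^{4n})^2]$ and pass to integrals over $s=2n\varepsilon/\pi$. First,

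$$
\frac{Y(y_j)^2}{Y(1)^2}\to w(\theta_j),\qquad
\ln w(\theta)=-\int_0^\infty\frac{ds}s\,\frac{1-\cos\theta s}{\sinh\pi s\,\cosh(\pi s/2)}
=-\frac12\ln\cosh\theta+\frac1\pi\int_0^\theta\frac{u\,du}{\cosh u}.
\tag{23}
$$

The second form follows by differentiating in $\theta$ and evaluating the integral by residues. Second,

$$
\left|\frac{G(\xi^2)}{G(x^2)}\right|^2\to
\exp\left[-\int_0^\infty\frac{ds}s\,\frac{e^{\pi s/2}(\cosh\pi s\cos\theta s-1)}{\sinh\pi s\,\cosh(\pi s/2)}\right]
=e^{M}\,\frac\theta2\sinh\frac\theta2\;e^{-\Lambda(\theta)},
\tag{24}
$$

with

$$
\Lambda(\theta)=\int_0^\infty\frac{ds}s\,\frac{\sin^2(\theta s/2)}{\cosh^2(\pi s/2)} .
$$

The same function occurs in the two-spinon structure factor (Karbach *et al.* 1997). To obtain the last form of (24), write $e^{\pi s/2}=2\cosh(\pi s/2)-e^{-\pi s/2}$. The first term gives $\sinh^2(\theta/2)$. In the second, use

$$
\frac{2\coth\pi s}{e^{\pi s}+1}=\coth\pi s-1+\frac1{2\cosh^2(\pi s/2)} .
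$$

The overall constant follows from (17) at $\theta_1=-\theta_2=i\pi/2$, where $\tau^{-2}=0$:

$$
(1-\xi/x)\,f\simeq a\,\frac{w(\theta_1)\,w(\theta_2)}{w(i\pi/2)^2}\,\frac{G(\xi^2)}{G(x^2)},\qquad
w(i\pi/2)^2=\frac12\exp\left[\frac2\pi\int_0^\infty\frac{u\,du}{\cosh u}\right].
$$

We insert this in (13) with $d\xi_j/(2\pi i\xi_j)=\varepsilon\,d\theta_j/(2\pi^2)$ and $dk_j=d\theta_j/\cosh\theta_j$. The factor $e^M$ cancels against (22), and we obtain

$$
d\mu(q)=\bigl[a^2\,\delta(q-\pi)+g_2(q)\bigr]dq+d\mu_R(q),
\tag{25}
$$

$$
\boxed{\;g_2(q)=\int_{-\pi/2}^{\pi/2}\!dk_1\int_{-\pi/2}^{\pi/2}\!dk_2\;\delta(q-k_1-k_2)\,
\varphi(\theta_1)\,\varphi(\theta_2)\,K(\theta_1-\theta_2)\;}
\tag{26}
$$

with

$$
\varphi(\theta)=\exp\left[-\frac2\pi\int_{|\theta|}^\infty\frac{u\,du}{\cosh u}\right],\qquad
K(\theta)=\frac{\theta\,\sinh(\theta/2)\,e^{-\Lambda(\theta)}}{16\,(\theta^2+\pi^2)} .
$$

By Fatou's lemma the remainder $\mu_R$ is a positive measure. It includes any weight lost in taking the limit at fixed $\theta_j$. Its total weight is fixed by $C(0)=\ln2$.

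The appendix estimates $m_2=\int g_2\,dq\approx0.0217$, compared with $\ln2-a^2=0.02233$. The remainder is thus about $6\times10^{-4}$, or 0.1% of the total weight.

For large $\theta$ we have $\Lambda=\frac12\ln\theta+O(1)$, so $K$ grows as $\theta^{-3/2}e^{\theta/2}$. Therefore

$$
g_2(0)=\int_{-\infty}^{\infty}d\theta\,\frac{\varphi(\theta)^2\,K(2\theta)}{\cosh\theta}
\tag{27}
$$

is finite and positive. Its value is approximately $0.056$.

The function $g_2$ is continuous at $q=0$. To see this, take $q\ge0$ and $k_1\ge k_2$, so that $\theta_1-\theta_2\le2\theta_1$. The integrand is then bounded by a constant times $(3+2\theta_1)^{-3/2}e^{\theta_1}$. This is integrable with respect to $dk_1$, and dominated convergence applies.

## VI. Optical conductivity in the Hubbard model at strong coupling

We insert (25) into (6). Each $\rho_q$ is positive and normalized. The spectrum obtained from the first two terms of (25) is therefore a pointwise lower bound, and it misses the same fraction of about 0.1% of the integrated weight for every $V$.

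### A. Band case: $V=0$

With $u=(\omega-U)/W$ and $|u|<1$,

$$
\sigma_{\rm red}(\omega)=\frac{a^2}2\sqrt{1-u^2}
+\int_{2\arcsin|u|}^{\pi}dq\;g_2(q)\,\frac{\sqrt{\sin^2(q/2)-u^2}}{\sin^2(q/2)}+\sigma_R(\omega),
\tag{28}
$$

where $\sigma_R\ge0$ comes from $\mu_R$. By Theorem 1, no term contains a $\delta$-peak.

For $|u|\ll q\ll1$ the integrand is $2g_2(q)/q$. Near the band center the two-spinon term therefore behaves as

$$
\sigma_{\rm red}^{(2)}(\omega)\sim2g_2(0)\,\ln\frac W{|\omega-U|}.
\tag{29}
$$

The central peak is an integrable divergence caused by recoil. A logarithm was previously known for a disordered spin background (Lyo and Galinar 1977); (Gebhard *et al.* 1997a). Equation (29) shows that it is present in the ground state as well.

The elastic weight is $4a^2=2.683$, and the inelastic weight is $4(\ln2-a^2)=0.089$. The fits of Essler *et al.* (2001) gave $2.65$ and $0.05\pm0.03$, with a stated numerical error of about 1% of the total. The ratio $m_2/g_2(0)\approx0.4$ shows that the inelastic weight is concentrated near $q=0$. This makes it plausible that broadened spectra could be fitted by a second $\delta$-peak.

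### B. Exciton case: $V>0$

The bound state in (5) lies at

$$
\omega(q)=U-V-\frac{W^2}{4V}\sin^2\frac q2 ,
$$

which is strictly monotonic in $|q|$. A sharp line therefore requires a point mass of $\mu$. By Theorem 1 the only candidate is $q=\pi$. It gives a line at $U-V-W^2/(4V)$ for $V>W/2$, with weight $\frac{\pi W}4a^2\bigl(1-W^2/(4V^2)\bigr)$. There is no line at $U-V$.

Instead, the two-spinon states make the whole exciton band optically active. For $0<q<\pi$ and $t_q<V$, the bound states contribute

$$
\sigma^{(2)}_{\rm exc}\bigl(\omega(q)\bigr)=\frac{4\pi V}{W}\Bigl(1-\frac{t_q^2}{V^2}\Bigr)\frac{g_2(q)}{\sin q}.
\tag{30}
$$

At the upper edge of this band,

$$
\sigma^{(2)}_{\rm exc}(\omega)\sim\pi g_2(0)\sqrt{\frac V{U-V-\omega}},\qquad\omega\to(U-V)^- .
\tag{31}
$$

For $q\to\pi$ both $k_j$ approach $\pi/2$, and (26) gives

$$
g_2(q)\simeq(\pi-q)\int_{-\infty}^{\infty}\frac{K(\theta)\,d\theta}{4\cosh^2(\theta/2)} .
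$$

For $V>W/2$ the side band thus starts at the main line with a finite height and extends up to the singular edge at $U-V$. For $V>W$ it lies entirely below the continuum, and its profile measures the recoil distribution directly.

### C. Distorted lattice

For $\delta,\eta\neq0$ and a uniform Heisenberg spin state, equation (8) with $v_0=0$ gives

$$
Z_0=4a^2(\delta+\eta)^2,\qquad Z_\pi=4a^2(1+\delta\eta)^2,\qquad Z_M=8a^2(\delta+\eta)(1+\delta\eta).
$$

These are the Néel values of GBSTK multiplied by $2a^2=1.342$. For all $\delta$, $\eta$, and $V$, the coherent spectrum is therefore their Néel spectrum multiplied by this factor. If the spins are dimerized too, the weights change but still obey (10).

## VII. Summary and conclusions

We have proved that coherent spin recoil is restricted to $q=0$ and $q=\pi$, and that a weight at $q=0$ requires broken translational symmetry of the lattice or of the antiferromagnetic spin state. For the uniform Hubbard chain this removes the $\delta$-peak at $\omega=U$ and the exciton line at $\omega=U-V$. The two-spinon amplitude (21) supplies what replaces them: the logarithmic peak (29) and the exciton band (30) with its edge (31).

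Three limitations remain.

- We have not calculated the terms with four or more spinons. Their weight is small and they can only increase the absorption. For the full spectrum, (29) and (31) are therefore lower bounds on the singularities, and Theorem 1 excludes a $\delta$-function.
- The recoil continuum for $J_z<J_\perp$ or $\delta_S\neq0$ is not obtained here.
- As in GBSTK, energies of order $J$ are neglected. We expect them to round the singularities on that scale.

## Appendix: Sum rules

**Near the Ising limit.** Equation (14) gives

$$
2a^2=1+2x-3x^2-4x^3+12x^4+O(x^5).
$$

To relative order $x^2$, equation (21) reduces on the unit circles to

$$
|f|^2=a^2x^2\,\frac{(1-2x)^2\,|\vartheta(x\xi_1\xi_2)|^2\,|1-\xi^2|^2}{(1-x^2)^4\,|1-x^2\xi^2|^2\,|1-x\xi|^2}.
$$

The two-spinon weight in (13) is then $m_2=a^2x^2(1-4x+9x^2+\cdots)$, so that

$$
2(a^2+m_2)=1+2x-2x^2-6x^3+10x^4+O(x^5).
$$

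Independently, the ground-state energy per site is $J_z(-\frac14-\frac14\lambda^2+\frac1{16}\lambda^4+\cdots)$, with $\lambda=J_\perp/J_z=2x/(1+x^2)$ (Walker 1959). The Hellmann-Feynman theorem gives

$$
2C(0)=1+\lambda-\tfrac12\lambda^2-\tfrac12\lambda^3+\tfrac38\lambda^4+O(\lambda^5)
=1+2x-2x^2-6x^3+10x^4+O(x^5).
$$

The two series agree through fourth order.

**Isotropic point.** Let $\phi(\theta)=\varphi(\theta)/\cosh\theta$ and $R(\theta)=\int d\theta'\,\phi(\theta')\phi(\theta'+\theta)$. Then

$$
m_2=\int_0^\infty2K(\theta)R(\theta)\,d\theta .
$$

The integrands are analytic in a wide strip, so a trapezoidal sum with unit step can be done by hand:

| $\theta$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $\phi$ | .3115 | .2607 | .1589 | .0771 | .0326 | .0128 | .0048 | .0018 | .0007 |
| $10^3K$ | 0 | 2.81 | 8.47 | 14.1 | 19.9 | 26.9 | 36.5 | 50.0 | 69.7 |
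| $2\times10^3KR$ | 0 | 1.55 | 3.73 | 4.32 | 3.76 | 2.84 | 1.98 | 1.32 | 0.85 |

The asymptotic forms of $K$ and $R$ add $1.4\times10^{-3}$ for $\theta\ge9$. The total is $m_2\approx0.0217$, which is 97% of the inelastic weight. The value quoted for (27) was obtained in the same way. These are estimates of the exact integrals, without rigorous error bounds.

A second sum rule tests the momentum dependence, and the elastic line drops out of it. From $b_1b_0^\dagger=-\frac12$ we have $b_1^\dagger b_0=-2(b_1^\dagger b_1)(b_0^\dagger b_0)$. With the next-nearest-neighbor correlation of Takahashi (1977),

$$
\int(1+\cos q)\,d\mu(q)=\tfrac12\bigl\langle\tfrac14-\mathbf S_0\cdot\mathbf S_2\bigr\rangle=2\ln2-\tfrac98\zeta(3)=0.03398 .
$$

In the two-spinon term, $1+\cos q=(1+\cosh(\theta_1-\theta_2))/(\cosh\theta_1\cosh\theta_2)$. The same quadrature gives $0.0330$, again 97% of the exact value.
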